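\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}

\title{An extension of P\'olya's conjecture on the zeros of successive
derivatives to arbitrary entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the zeros of the successive derivatives of an entire function
of order $\rho\leq\infty$ cannot be confined to fewer than $\rho$ rays:
for infinitely many $n$, at least $cn$ zeros of the $n$-th derivative lie
off any given system of fewer than $\rho$ rays from a point.
P\'olya's conjecture of 1943 concerns real functions and the two halves of
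the real axis. The main step is a sharp theorem on functions holomorphic in
a sector. For real functions of finite order with finitely many non-real
zeros, we also find minimal sectors that receive $cn$ zeros for every
large $n$. The proofs combine potential theory with the transport of the
logarithmic derivative along straight lines.
\end{abstract}

\head{1. Introduction}

The systematic study of the zeros of $f^{(n)}$ for large $n$ goes back to
P\'olya \cite{P1}. One of his basic examples is $f=Pe^T$, with polynomials
$P$ and $T$. If $T$ has degree $d\geq2$, the zeros of the derivatives
accumulate on $d$ equally spaced rays. So the number of rays equals the order
$$\rho=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r}.$$
For $f(z)=\exp(z^d)$, Rolle's theorem and induction show that all zeros of
all derivatives lie exactly on the rays $\{z:z^d\leq0\}$.

In 1943 P\'olya \cite{P2} proposed that differentiation draws the non-real
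zeros of a real entire function towards the real axis if $\rho<2$, and
drives them away if $\rho>2$. He made this precise for functions with
finitely many non-real zeros. The first half was proved by Craven, Csordas
and Smith \cite{CCS}. The second half is the following statement, in which
$N(f)$ denotes the number of non-real zeros of $f$. Zeros are always counted
with multiplicity.

\stat{Conjecture B.}{If $f$ is a real entire function with $\rho>2$ and
$N(f)<\infty$, then $N(f^{(n)})\to\infty$.}

Langley \cite{L} settled the case $\rho=\infty$. Bergweiler and Eremenko
\cite{BE} settled the case $\rho<\infty$, where they obtained
$\liminf N(f^{(n)})/n>0$.

The real axis consists of two rays, and the critical order is two.
We show that this is an instance of a general law, in which reality plays no
part. Let $E$ be a finite union of rays from the origin, and let $N_E(f)$ be
the number of zeros of $f$ outside $E$.

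\stat{Theorem 1.}{Let $\beta$ be the largest opening of the sectors into
which $E$ divides the plane. If $f$ is an entire function of order
$\rho>2\pi/\beta$, finite or infinite, then
\begin{equation}\label{main}
\limsup_{n\to\infty}\frac{N_E(f^{(n)})}{n}>0.
\end{equation}
If moreover $f$ has $O(r^\sigma)$ zeros in $\{|z|<r\}\setminus E$, where
$0<\sigma<\rho$, then $(\ref{main})$ remains true when only the zeros of
$f^{(n)}$ with $|z|<n^{1/\sigma}$ are counted.}

For $m$ rays we have $\beta\geq2\pi/m$. This gives the following statement,
which is best possible by the example $\exp(z^m)$:
\medskip

{\em If all but $o(n)$ zeros of $f^{(n)}$ lie on $m$ fixed rays from the
origin, then the order of the entire function $f$ is at most $m$.}
\medskip

Theorem 1 rests on a result about a single sector, with no condition on its
boundary. For $0<\beta\leq2\pi$ put
$$\Sigma=\{z\neq0:|\arg z|<\beta/2\},\quad S=\Sigma\cap\{|z|>1\},\quad
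S_r=S\cap\{|z|<r\}.$$

\stat{Theorem 2.}{For $\sigma>2\pi/\beta$ there is $c=c(\beta,\sigma)>0$
with the following property. Let $f$ be holomorphic in $S$, with
$O(r^\sigma)$ zeros in $S_r$. Suppose that $|z|^{-\sigma}\log|f(z)|$ is
unbounded above as $z\to\infty$ in some smaller sector
$|\arg z|\leq\beta'/2<\beta/2$. Then there are infinitely many $n$ such that
each derivative $f^{(k)}$, $n\leq k\leq(1+c)n$, has at least $cn$ zeros in
$S\cap\{|z|<n^{1/\sigma}\}$.}

The function $\exp(z^d)$ with $\beta=2\pi/d$ shows that the constant $2\pi$
cannot be lowered.

Theorem 2 also gives P\'olya's repulsion when there are infinitely many
non-real zeros. Kim \cite{K} proved that if a real entire function of order
less than $2$ has its zeros in a horizontal strip, then $f^{(n)}$ has only
real zeros in $|z|<\sqrt n$ for large $n$. Above order $2$ the opposite
happens.

\stat{Corollary.}{Let $f$ be an entire function of finite order $\rho>2$
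whose zeros lie in a horizontal strip. There are $\gamma,c>0$ such that, for
every $R>0$ and infinitely many $n$, the function $f^{(n)}$ has at least $cn$
zeros with $R<|z|<\sqrt n$ and $|\Ima z|>\gamma|z|$.}

We briefly review the earlier work, which is of three kinds.
P\'olya's theorem on $Pe^T$ has been extended to other functions with known
asymptotic behavior; see McLeod \cite{Mc} and, for recent results, H\"agg and
Shapiro \cite{HS}. Results without regularity assumptions concern the real
axis. They were obtained by Levin and Ostrovskii \cite{LO}, Hellerstein and
Williamson \cite{HW}, Sheil-Small \cite{SS}, Edwards and Hellerstein
\cite{EH}, and in \cite{BEL,L,BE}; for non-real functions with real zeros see
\cite{HSW,L2}. These papers depend on reflection in the real axis. Finally,
there is the classical theory of radially distributed values. For example,
Edrei's theorem \cite{E} bounds the order of an entire function whose zeros
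and $1$-points lie on $E$ by $\pi$ divided by the {\em smallest} opening.
Zeros alone give no such bound. In Theorem 1 the zeros of the derivatives
take the place of the second value, and the largest opening decides.

For the functions in Conjecture B we obtain more precise results, valid for
all large $n$. Let $V_{2p}$ consist of the products
$\exp(-az^{2p+2})w(z)$, where $a\geq0$ and $w$ is real entire, of genus at
most $2p+1$, and has only real zeros. For $p\geq1$ let
$U_{2p}=V_{2p}\setminus V_{2p-2}$, and let $U^*_{2p}$ consist of the products
of functions in $U_{2p}$ with non-zero real polynomials. For $f\in U^*_{2p}$
and large $n$, let $a_n$ be the largest positive solution of
$a|f'(ia)/f(ia)|=n$.

It is proved in \cite{BE} that $f^{(n)}$ has at least $(\alpha-o(1))n$ zeros
with $|\Ima z|>\gamma|z|$, where $\alpha,\gamma>0$ depend only on $p$.
That paper asks how they depend on $p$.

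\stat{Theorem 3.}{For $p\geq1$ and $\varepsilon>0$ there is
$C=C(p,\varepsilon)$ such that, for $f\in U^*_{2p}$, $1\leq l\leq p$ and all
large $n$, the function $f^{(n)}$ has at least $n/C$ zeros with
$$\frac{a_n}{C}<|z|<Ca_n,\qquad
\frac{(2l-1)\pi}{2p+1}-\varepsilon<\arg z<\frac{2l\pi}{2p+1}+\varepsilon.$$}

Neither side of these sectors can be moved inwards: the derivatives of the
two functions $\exp(\pm z^{2p+1})\in U_{2p}$ have their zeros on the rays
whose arguments are the odd and the even multiples of $\pi/(2p+1)$,
respectively. In particular, for odd $p$ the admissible values of $\gamma$ are
exactly those less than $\cos(\pi/(4p+2))$. For even $p$ every
$\gamma<\cos(3\pi/(4p+2))$ is admissible.

\stat{Theorem 4.}{Let $0<\theta_1<\theta_2<\pi$ and $0<\varepsilon<1$. There
is $p_0$ such that, for $p\geq p_0$, $f\in U^*_{2p}$ and all large $n$, the
number of zeros of $f^{(n)}$ with
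$$(1-\varepsilon)a_n<|z|<(1+\varepsilon)a_n,\qquad\theta_1<\arg z<\theta_2,$$
differs from $(\theta_2-\theta_1)pn/\pi$ by at most $\varepsilon pn$.}

The function $\exp(z^{2p})$ shows that $\alpha\leq2p-1$. So the best $\alpha$
is asymptotic to $2p$ as $p\to\infty$. We do not determine it for each $p$.
Nor do we know whether the upper limit in (\ref{main}) can always be replaced
by the lower limit.

The proof of Theorem 1 has three steps.
\medskip

1. {\em Transport.} Suppose that $n^{-1}\log|g|$ is close to a harmonic
function $U$, and let $q=2\,\partial U/\partial z$. Differentiating $tn$
times, with $t$ small, carries the value $q(w)$ from the point $w$ to the
point $w-t/q(w)$ (Section 3). This is the functional equation of \cite{BE};
for polynomials, compare \cite{HHJK,MR}. We prove it with the maximal term of
the Taylor series, which allows $g$ to have zeros. If the derivatives have
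few zeros in a domain, the transport goes on for as long as the moving point
stays in the domain.
\medskip

2. {\em Growth in a sector.} Two moving points can never collide, and this
yields a compactness principle. In a sector there is then an alternative:
either $wq(w)$ omits the negative axis, or some point moves radially outwards
for ever. In the first case $wq(w)=O(|w|^{2\pi/\beta})$, and in the second
$q$ is bounded at infinity (Section 4). Rescaling, as in \cite{BE}, gives
Theorem 2 (Section 5).
\medskip

3. {\em Passage across a ray.} If Theorem 1 fails, then $f$ has finite order
and grows slowly in the widest sector. On a ray which separates slow growth
from fast growth, the transport formula contradicts Cauchy's inequality
(Section 6).
\medskip

Theorems 3 and 4 are proved in Section 7.

\head{2. Preliminaries}

We write $D(a,r)$ for an open disc and $H$ for the upper half-plane. The
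{\em gradient} of a harmonic function $U$ is the holomorphic function
$2\,\partial U/\partial z$. Convergence of subharmonic functions is meant in
$L^1_{\rm loc}$. The members of a sequence of functions ``in $\Omega$'' may be
defined in varying domains $\Omega_j$, provided that each compact subset of
$\Omega$ lies in $\Omega_j$ for large $j$.

\stat{Lemma 1.}{If $\psi\not\equiv0$ is holomorphic in $H$ and
$\Ima\psi\geq0$, then
$$\frac{\Ima z}{(1+|z|)^2}\leq\left|\frac{\psi(z)}{\psi(i)}\right|
\leq\frac{(1+|z|)^2}{\Ima z},\qquad
\left|\frac{\psi'(z)}{\psi(z)}\right|\leq\frac1{\Ima z}.$$}

\stat{Lemma 2.}{If $h\in U_{2p}$, then $h'/h=P_0\psi_0$, where $P_0$ is a real
polynomial of degree $2p$ with negative leading coefficient, and $\psi_0$ is
as in Lemma 1.}

These are Lemmas 1 and 4 of \cite{BE}. The second is a form of the
representation of Levin and Ostrovskii \cite{LO}. We need it only in
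Section 7.

\stat{Lemma 3.}{A sequence of subharmonic functions in a domain, locally
uniformly bounded above, has a subsequence which tends either to $-\infty$
locally uniformly or to a subharmonic function. If $u_j\to u$, then the Riesz
measures converge weakly, and $\limsup\max_Ku_j\leq\max_Ku$ for compact $K$.}

See \cite[Theorem 4.1.9]{Hor}. If $u$ is harmonic, it follows that the suprema
over relatively compact discs converge. We also use the fact that a segment is
not thin at its endpoint \cite[\S3.8]{Ran}: for subharmonic $u$ and every
$\theta$,
\begin{equation}\label{thin}
u(0)=\limsup_{r\to0+}u(re^{i\theta}).
\end{equation}

\stat{Lemma 4.}{If $u$ is subharmonic near the closed unit disc and
$u(z)\leq|\Ima z|^{-K}$, where $K\geq1$, then $u(iy)\leq C(K)$ for
$-1\leq y\leq1$.}

This is a simple case of the Levinson--Sj\"oberg theorem. To prove it, compare
$u$ with a large multiple of $\Rea(1-z^2)^{-K}$ in the rhombus with vertices
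$\pm1$ and $\pm i/(2K)$.
\medskip

For a subharmonic function $u$ and a disc $D$ of area $|D|$ put
$$\osc(u,D)=\sup_Du-\frac1{|D|}\int_Du.$$
If $D'\subset D$, then both $\osc(u,D')$ and $\sup_Du-\sup_{D'}u$ are at most
$(|D|/|D'|)\osc(u,D)$. Given $N\geq0$, let $\omega(D)=\max\{\osc(u,D),N\}$.
We call $D$ a {\em doubling disc} for $(u,N)$ if the concentric disc $2D$ is
relatively compact in the domain of $u$ and $\omega(2D)\leq3\omega(D)$.
If $D$ is doubling, and $D'\subset2D$ has at least half the radius of $D$,
then
\begin{equation}\label{chain}
\omega(D')\leq48\,\omega(D),\qquad
\Big|\sup_{D'}u-\sup_Du\Big|\leq48\,\omega(D).
\end{equation}
Applying (\ref{chain}) along chains of discs, and then Lemma 3, we obtain the
next statement.

\stat{Lemma 5.}{Let $u_j$ be subharmonic in a domain $\Omega$, and let $(N_j)$
be bounded. Suppose that for each compact $K\subset\Omega$ there is $s>0$ such
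that, for large $j$, all discs with center in $K$ and radius at most $s$ are
doubling for $(u_j,N_j)$. If $\osc(u_j,D)$ is bounded for one relatively
compact disc $D$, then a subsequence of $u_j-\sup_Du_j$ converges to a
subharmonic function in $\Omega$.}

\head{3. Beginning of the proof: a local formula}

Let $g_j$ be holomorphic functions and $n_j\to\infty$ positive numbers. Put
$$u_j^k=\frac1{n_j}\log\frac{|g_j^{(k)}|}{n_j^k}.$$
Suppose that $u_j^0\to U$ and $k_j/n_j\to t>0$. By Cauchy's inequality,
Stirling's formula and Lemma 3, the functions $u_j^{k_j}$ are locally
uniformly bounded above. Each of their limits $v$ satisfies
\begin{equation}\label{cauchy}
v(z)\leq\max_{|\zeta-z|\leq d}U(\zeta)+t\log\frac{t}{ed},
\end{equ}
whenever the closed disc lies in the domain of $U$.

\stat{Lemma 6.}{Suppose that $u_j^0\to U$ in $D(a,r)$, where $U$ is harmonic
with gradient $q$, and $|q-q(a)|\leq|q(a)|/2$ in $D(a,r)$. Let $k_j/n_j\to t$,
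where $0<t\leq r|q(a)|/100$. For $z\in D(a,r/4)$ the equation $z=w-t/q(w)$ has
exactly one solution $w\in D(a,r/2)$. In $D(a,r/4)$ the functions $u_j^{k_j}$
converge to
\begin{equation}\label{local}
v_t(z)=U(w)+t\log|q(w)|-t.
\end{equation}
This function is harmonic, and its gradient at $z$ is $q(w)$.}

{\em Proof.} We omit the index $j$. In $D(a,r/2)$ we have
$|q'|\leq|q(a)|/r$. Hence for $0<s\leq2t$ the map $w\mapsto z+s/q(w)$ sends
this disc into the closed disc of radius $r/25$ about $z$, and its derivative
has modulus at most $2/25$. Let $w_s$ be its fixed point. It depends
holomorphically on $z$. Differentiating (\ref{local}) gives the last assertion
of the lemma. Differentiating in $s$ shows that $r_s=|w_s-z|=s/|q(w_s)|$ is
strictly increasing.

For complex $\lambda$ with $|\lambda|\leq2$, Taylor's formula gives
$$\big|U(z+\lambda(w_s-z))-U(w_s)-s\Rea(\lambda-1)\big|
\leq s|\lambda-1|^2/25.$$
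Now $\Rea(\lambda-1)=-|\lambda-1|^2/2$ for $|\lambda|=1$, and
$\lambda-1-\log\lambda\geq(\lambda-1)^2/4$ for $1/2\leq\lambda\leq2$. With
$B(x)=\max_{|\zeta-z|=x}U(\zeta)$ we obtain $B(r_s)=U(w_s)$ and
\begin{equation}\label{strict}
B(\lambda r_s)>B(r_s)+s\log\lambda,\qquad1/2\leq\lambda\leq2,\quad
\lambda\neq1.
\end{equation}
Let $c_i$ be the Taylor coefficients of $g$ at $z$. Uniformly in $i$,
\begin{equation}\label{coef}
|c_i|r_s^i\leq\exp\big(n(B(r_s)+o(1))\big).
\end{equation}
Put $M=B(r_t)-t\log r_t$, so that $v_t(z)=M+t\log t-t$. By (\ref{cauchy}),
every limit $v$ of a subsequence of $u^k$ satisfies $v\leq v_t$. Here
$v\equiv-\infty$ is allowed.

Suppose that $v(z)<v_t(z)$. By upper semicontinuity and Lemma 3, there are
$b>0$ and $d\in(0,1)$ such that $|g^{(k)}|/k!\leq e^{n(M-b)}$ in $D(z,d)$ for
large $j$ in the subsequence. Then
\begin{equation}\label{gap}
|c_i|\leq e^{n(M-b)}d^{k-i},\qquad i\geq k.
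\end{equation}
Choose $t<t'<t''$ with $t''$ close to $t$. On the circle
$|\zeta-z|=r_{t'}$ split the Taylor series into the parts $i<k$,
$k\leq i\leq t''n$ and $i>t''n$. Estimate the first part by (\ref{coef}) with
$s=t$, the second by (\ref{gap}), and the third by (\ref{coef}) with $s=t''$.
The parts are at most $e^{n(A+o(1))}$, where $A$ is, respectively,
$$B(r_t)+t\log\frac{r_{t'}}{r_t},\quad
B(r_t)+t\log\frac{r_{t'}}{r_t}-b+O(t''-t),\quad
B(r_{t''})+t''\log\frac{r_{t'}}{r_{t''}}.$$
By (\ref{strict}), all three numbers are less than $B(r_{t'})$ if $t''-t$ is
small. This contradicts $u^0\to U$, and Lemma 6 is proved.

\head{4. Transport along straight lines}

Let $\nu\geq1$ and $0<\varepsilon\leq1$. We call a holomorphic function $g$
{\em $(\nu,\varepsilon)$-sparse} in $\Omega$ if $g$ has at most $\nu$ zeros in
$\Omega$, and for every real $k\geq\nu$ there is an integer
$l\in[k,(1+\varepsilon)k]$ such that $g^{(l)}$ has at most $\varepsilon k$
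zeros in $\Omega$. This property is invariant under affine changes of the
variable and under multiplication by non-zero constants.

A sequence $(g_j,n_j)$ is {\em admissible} in a domain $\Omega$ if $g_j$ is
$(\nu_j,\varepsilon_j)$-sparse in $\Omega_j$, where $\varepsilon_j\to0$,
$\nu_j/n_j\to0$, and each compact subset of $\Omega$ lies in $\Omega_j$ for
large $j$. For $t>0$ and large $j$, let $l_j(t)$ be an integer $l$ that
corresponds to $k=tn_j$. Put $l_j(0)=0$. Every subharmonic limit of
$u_j^{l_j(t)}$ is then harmonic in $\Omega$. Moreover, with $l=l_j(t)$ the
sequence $(g_j^{(l)},n_j)$ is again admissible. Indeed, applying the
definition to $l+k$, we see that $g_j^{(l)}$ is
$(1+l\sqrt{\varepsilon_j},2\sqrt{\varepsilon_j})$-sparse for $t>0$.

\stat{Lemma 7.}{Let $(g_j,n_j)$ be admissible in $\Omega$, let $u_j^0\to U$,
and let $q$ be the gradient of $U$. Suppose that $q(w)\neq0$ and that
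$z_t=w-t/q(w)$ lies in $\Omega$ for $0\leq t\leq T$. Then for these $t$ the
functions $u_j^{l_j(t)}$ converge in $\Omega$ to a harmonic function $v_t$,
whose gradient $q_t$ satisfies
\begin{equation}\label{transport}
q_t(w-t/q(w))=q(w).
\end{equation}
If $\Omega=\C$, then $q$ is constant.}

{\em Proof.} We prove in addition that $v_t(z_t)=U(w)+t\log|q(w)|-t$.
All assertions about $v_t$ hold for $t=0$. Suppose that they hold for some
$t<T$. By (\ref{cauchy}), $v_t$ has an upper bound independent of $t$ in a
fixed neighborhood of the segment $[z_0,z_T]$. Its value at $z_t$ has a lower
bound independent of $t$. By Harnack's inequality there is $r>0$, independent
of $t$, such that $|q_t-q(w)|\leq|q(w)|/2$ in $D(z_t,r)$.

Apply Lemma 6 to the functions $g_j^{(l)}/n_j^l$, $l=l_j(t)$, in this disc.
For $0<s\leq r|q(w)|/100$ we find that $u_j^{l_j(t+s)}$ converges near
$z_{t+s}$, and that the limit has the required value and gradient there.
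Every limit of a subsequence in $\Omega$ is harmonic, and so is determined by
its values near $z_{t+s}$. Hence the sequence converges in all of $\Omega$.
Finitely many such steps reach any point of $[0,T]$.

If $\Omega=\C$, then (\ref{transport}) with $t=1$ holds at all points where
$q\neq0$. It shows that $F(w)=w-1/q(w)$ determines $q(w)$, and hence $w$.
So $F$ is univalent, and is a M\"obius transformation. Then the entire
function $q$ is a polynomial. If it were not constant, $F$ would have a finite
pole as well as a pole at infinity. This proves Lemma 7.
\medskip

The next lemma is our compactness principle. The choice of an extremal disc in
its proof is modelled on Zalcman's rescaling argument \cite{Z}.

\stat{Lemma 8.}{There is an absolute constant $\delta\in(0,1/4)$ such that if
$g$ is $(\nu,\delta)$-sparse in $D(a,r)$ and $0<s<\delta r$, then $D(a,s)$ is
doubling for $(\log|g|,\nu/\delta)$.}

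{\em Proof.} Suppose that there are counterexamples with
$\delta=\delta_j\to0$. We omit the index $j$. Decreasing $r$ slightly, we may
assume that $g$ is sparse in a neighborhood of the closed disc. Call a disc
$D(z,s)$ with $z\in D(a,r)$ {\em bad} if it is not doubling and
$s/(r-|z-a|)<\delta$.

The numbers $\osc(\log|\zeta-b|,D)$ are bounded by an absolute constant $C_0$,
for all $b$ and $D$. Factoring out the zeros of $g$, we see that
$\osc(\log|g|,D)\leq C_0\nu+1\leq\nu/\delta$ for all sufficiently small discs
with center in $D(a,r)$. Such discs are doubling. Therefore the infimum of
$s/(r-|z-a|)$ over the bad discs is positive. Choose a bad disc $D(z,s)$ for
which this ratio is less than twice the infimum. Then every disc with radius
at most $s/4$ and center in $D(z,(r-|z-a|)/2)$ is doubling.

After an affine change of the variable we have $z=0$ and $s=1$, and all discs
of radius at most $1/4$ with center in $D(0,1/(2\delta))$ are doubling. Put
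$n=\osc(\log|g|,D(0,2))$. Since the unit disc is not doubling,
$n>3\nu/\delta$. So $(g,n)$ is an admissible sequence in $\C$. By Lemma 5,
after multiplying $g$ by a constant and passing to a subsequence,
$n^{-1}\log|g|$ tends to a harmonic function $U$ in $\C$ with
$$\osc(U,D(0,2))=1,\qquad\osc(U,D(0,1))\leq1/3.$$
By Lemma 7, $U$ has constant gradient. Then the first oscillation is twice the
second, a contradiction. This proves Lemma 8.
\medskip

From now on $\kappa=\delta\sin(\beta/4)/4$. The closure of $D(1,2\kappa)$ lies
in $\Sigma$.

\stat{Lemma 9.}{If $(g_j,n_j)$ is admissible in $\Sigma$ and $u_j^0\to U$,
then
$$\osc(U,D(r,\kappa r))=O(r^{2\pi/\beta}),\qquad r\to\infty.$$}

{\em Proof.} Let $q$ be the gradient of $U$. Since $2\pi/\beta\geq1$, we may
assume that neither $q(w)$ nor $wq(w)$ is constant.

Suppose first that $wq(w)$ takes no negative value in $\Sigma$. Then it does
not vanish, and $i\sqrt{wq(w)}$ has positive imaginary part. Lemma 1, applied
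in the variable $iw^{\pi/\beta}$, gives $wq(w)=O(|w|^{2\pi/\beta})$ in smaller
sectors. This implies the assertion.

Now suppose that $w_0q(w_0)<0$ for some $w_0\in\Sigma$. Then
$\zeta_0=-1/q(w_0)$ is a positive multiple of $w_0$. So for $w$ near $w_0$ the
whole ray $w-t/q(w)$, $t\geq0$, lies in $\Sigma$. By Lemma 7, the harmonic
functions $v_t$ exist for all $t$. As $q$ is not constant, Rouch\'e's theorem
gives a disc $D$ about $\zeta_0$ such that, for large $t$ and all
$\zeta\in D$, the equation $w-t/q(w)=t\zeta$ has a solution $w$ near $w_0$.
By (\ref{transport}),
\begin{equation}\label{pole}
q_t(t\zeta)=\frac1{w/t-\zeta}\to-\frac1\zeta,\qquad t\to\infty,
\end{equation}
uniformly in $D$.

Apply Lemma 8 to the admissible sequence $(g_j^{(l_j(t))},n_j)$ and let
$j\to\infty$. It follows that every disc $D(z,s)$ with
$s<\delta\dist(z,\partial\Sigma)$ is doubling for $(v_t,0)$. The same is then
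true for the function $v_t(t\zeta)/t$, whose gradient is $q_t(t\zeta)$.
By (\ref{pole}) and Lemma 5, these gradients are locally uniformly bounded in
$\Sigma$ as $t\to\infty$. Thus $|q_t|\leq C$ in $D(t,2\kappa t)$ for large $t$.

Finally, let $w\in D(t,\kappa t)$ and $|q(w)|\geq1/\kappa$. The segment from
$w$ to $w-t/q(w)$ lies in $D(t,2\kappa t)$, and (\ref{transport}) gives
$|q(w)|\leq C$. Hence $\osc(U,D(t,\kappa t))=O(t)$, and Lemma 9 is proved.

\head{5. Rescaling and the proof of Theorem 2}

\stat{Lemma 10.}{For $\sigma>2\pi/\beta$ there is
$\varepsilon_0=\varepsilon_0(\beta,\sigma)>0$ with the following property.
If $f$ is $(Ar^\sigma,\varepsilon_0)$-sparse in $S_r$ for some $A\geq1$ and
all large $r$, then
\begin{equation}\label{oscbound}
\osc(\log|f|,D(r,\kappa r))=O(r^\sigma),
\end{equation}
and there are constants $C$ and $K$ such that, for large $z\in S$,
\begin{equation}\label{growth}
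\log|f(z)|\leq C|z|^\sigma\left(\frac{|z|}{\dist(z,\partial S)}\right)^K.
\end{equation}}

{\em Proof.} Let $\varepsilon_0\leq\delta$, and put
$$\omega(r)=\max\{\osc(\log|f|,D(r,\kappa r)),\,A(4r)^\sigma/\delta\},\qquad
b(r)=\sup_{D(r,\kappa r)}\log|f|.$$
Lemma 8 in $S_{4r}$, together with (\ref{chain}), shows that for large $r$
\begin{equation}\label{step}
\omega(r')\leq C\omega(r),\qquad|b(r')-b(r)|\leq C\omega(r),\qquad
r\leq r'\leq2r.
\end{equation}

Suppose that for each $j$ there is a function $f=f_j$ which satisfies the
hypothesis with $\varepsilon_0=\delta/j$ and $A=A_j$, and for which the
continuous function $h(r)=\omega(r)/r^\sigma$ is unbounded. Take $R$ with
$h(R)$ large, and let $r_j$ be the largest $r<R$ with $h(r)=\sqrt{h(R)}$. Then
\begin{equation}\label{peak}
\omega(\lambda r_j)\geq\lambda^\sigma\omega(r_j),\qquad1\leq\lambda\leq R/r_j.
\end{equation}
By (\ref{step}), the numbers $r_j$, $R/r_j$ and $h(r_j)$ all tend to infinity
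with $h(R)$. So we can arrange that $r_j\geq j$, $R/r_j\geq j$ and
$h(r_j)>jA_j(4j)^\sigma/\delta$, and that the hypothesis holds for
$r\geq r_j$. In particular, $\omega$ equals the oscillation in (\ref{peak}).

Put $g_j(z)=f_j(r_jz)$ and $n_j=\omega(r_j)$. The function $g_j$ is
$(A_j(jr_j)^\sigma,\delta/j)$-sparse in $\Sigma\cap\{1/j<|z|<j\}$. Thus
$(g_j,n_j)$ is admissible in $\Sigma$. By Lemmas 8 and 5, after multiplying
$g_j$ by constants and passing to a subsequence, $u_j^0$ tends to a harmonic
function $U$ in $\Sigma$. From (\ref{peak}) we obtain
$\osc(U,D(\lambda,\kappa\lambda))\geq\lambda^\sigma$ for all $\lambda\geq1$.
This contradicts Lemma 9, and (\ref{oscbound}) is proved.

Summing the second inequality in (\ref{step}) over dyadic radii gives
$b(r)=O(r^\sigma)$. If $z\in S$ and $|z|=r$ is large, we can join
$D(r,\kappa r)$ to $z$ by a chain of discs in $S_{4r}$ to which Lemma 8 and
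(\ref{chain}) apply. Their radii are comparable to their distances from the
boundary, and their number is $O(1+\log(r/\dist(z,\partial S)))$. This gives
(\ref{growth}), and proves Lemma 10.
\medskip

{\em Proof of Theorem 2.} Take $c=\varepsilon_0/3$. If the conclusion fails,
then for every large integer $n$ there is $l\in[n,(1+c)n]$ such that $f^{(l)}$
has fewer than $cn$ zeros in $S\cap\{|z|<n^{1/\sigma}\}$. This set contains
$S_r$ when $n\geq r^\sigma$. So $f$ satisfies the hypothesis of Lemma 10, and
(\ref{growth}) contradicts the assumption on the growth of $f$.
\medskip

{\em Proof of the Corollary.} Fix $\sigma\in(2,\rho)$, and choose $\eta>0$ so
small that $\sigma>2\pi/(\pi-2\eta)$ and $4\eta(\rho+1)<\pi$. By the
Phragm\'en--Lindel\"of theorem, $|z|^{-\sigma}\log|f(z)|$ is unbounded above as
$z\to\infty$ in one of the two sectors $2\eta\leq|\arg z|\leq\pi-2\eta$. Apply
Theorem 2 to $f(Rz)$ in the corresponding sector $\eta<|\arg z|<\pi-\eta$,
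where this function has finitely many zeros. Since $Rn^{1/\sigma}<\sqrt n$ for
large $n$, the assertion follows with $\gamma=\sin\eta$.

\head{6. Passage across a ray and conclusion of the proof of Theorem 1}

It suffices to prove the second assertion of Theorem 1. Indeed, (\ref{main})
is trivial unless some derivative has finitely many zeros off $E$, and then we
apply the second assertion to that derivative. Increasing $\sigma$, we may
assume that $2\pi/\beta<\sigma<\rho$.

Suppose that $f^{(n)}$ has $o(n)$ zeros in
$\{|z|<n^{1/\sigma}\}\setminus E$. Below, {\em sector} means a component of
$\C\setminus E$. Choose $\sigma'\geq\sigma$ greater than $2\pi$ divided by the
smallest opening. Then Lemma 10 applies with the exponent $\sigma'$ in every
sector. From (\ref{growth}), and Lemma 4 applied in discs centered on the
rays, we obtain $\log M(r,f)=O(r^{\sigma'})$. So $\rho<\infty$.

Let $\rho(r)$ be a proximate order of $f$ \cite[I.12]{Levin}. Thus
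$\rho(r)\to\rho$, the function $V(r)=r^{\rho(r)}$ satisfies
$V(\lambda r)/V(r)\to\lambda^\rho$, and $\log M(r,f)\leq V(r)$ for large $r$,
with equality on a sequence $r_j\to\infty$. Put $g_j(z)=f(r_jz)$ and
$n_j=V(r_j)$, so that $n_j/r_j^\sigma\to\infty$. Passing to a subsequence, we
have $u_j^0\to U$, where $U$ is subharmonic in $\C$, harmonic off $E$, and
$$U(z)\leq|z|^\rho,\qquad U(0)=0,\qquad\max_{|z|\leq1}U(z)=1.$$
(Here $U(0)\geq0$ because $M(\lambda r_j,f)\to\infty$ for every $\lambda>0$.)
By (\ref{thin}), $U=0$ in every sector in which $U$ is constant. So $U$ is
non-constant in some sector. On the other hand, in a widest sector $W$ the
estimate (\ref{oscbound}) holds with the exponent $\sigma$. Hence $U=0$ in $W$.

We let $t$ run through a sequence tending to $0$. By a diagonal argument we
may assume that $u_j^{\lceil tn_j\rceil}$ has a limit $v_t$ for each such $t$.
Near any point off $E$ where the gradient of $U$ does not vanish, Lemma 6
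shows that $v_t\to U$. So for small $t$ the function $v_t$ is subharmonic in
$\C$, and it is harmonic off $E$ by our assumption. By (\ref{cauchy}) and
Lemma 3, we may assume that $v_t$ tends to a subharmonic function $U_+\leq U$,
which is harmonic off $E$. We have $U_+=U$ in every sector in which $U$ is not
constant. Therefore $U_+(0)=0$ by (\ref{thin}).

We claim that $U_+=0$ in $W$. Otherwise $-U_+$ is a positive harmonic function
in $W$. By Harnack's inequality, $U_+(z)\leq-c|z|^{\pi/\beta}$ for small $z$
in a subsector. Since $U_+(z)\leq|z|^\rho$ and $\rho>\pi/\beta$, the means of
$U_+$ over small circles about $0$ are then negative. This contradicts
$U_+(0)=0$.

It follows that there are adjacent sectors $W_0$ and $W_1$ such that $U_+$
vanishes identically in $W_0$ but not in $W_1$. Then $U=0$ in $W_0$. Moreover,
$U$ is not constant in $W_1$. For otherwise $U_+\leq0$ on both sides of the
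common ray, and the maximum principle would give $U_+=0$ in $W_1$. After a
rotation, the common ray is the positive axis, with $W_1$ above it and $W_0$
below.

We use the following observation. If a subharmonic function $v$ in a disc
centered on $\R$ has its Riesz measure on $\R$, then $v(z)-v(\bar z)$ extends
harmonically to the disc. The reason is that the potential of such a measure
is symmetric. In particular, $\widetilde U(z)=U(z)-U(\bar z)$ is a harmonic
continuation of $U$ from $W_1$ across the positive axis, and it vanishes on
that axis. Choose $a>0$ where the gradient of $\widetilde U$ is not zero. For
small $t$, formula (\ref{local}) with $\widetilde U$ in place of $U$ defines a
harmonic function $\widetilde v_t$ in a fixed disc $D$ about $a$, and
$\widetilde v_t=\widetilde U+O(t)$ there. By Lemma 6, $v_t=\widetilde v_t$
near a point of the upper half of $D$, and hence in the whole upper half.

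Now consider the harmonic function
$$y_t(z)=\big(v_t(z)-v_t(\bar z)\big)+\widetilde v_t(\bar z),\qquad z\in D.$$
It coincides with $v_t$ in the lower half of $D$. It satisfies
$|y_t(a)|=|\widetilde v_t(a)|\leq Ct$. As $t\to0$, it tends locally uniformly
to $\widetilde U(z)+\widetilde U(\bar z)=0$, and so its gradient tends to $0$.
Thus for every fixed $K>0$
$$v_t(a-2iKt)\geq-Ct-o(t),\qquad t\to0.$$
But $U=0$ in $W_0$, and (\ref{cauchy}) with $d=Kt$ gives
$$v_t(a-2iKt)\leq-t(1+\log K).$$
For large $K$ these inequalities are incompatible. This completes the proof of
Theorem 1.

\head{7. Real functions with finitely many non-real zeros}

We use the rescaling of \cite[\S3]{BE}. Let $f\in U^*_{2p}$. By Lemmas 1
and 2, $r|f'(ir)/f(ir)|\to\infty$, so $a_n$ exists and $a_n\to\infty$. For
$g(z)=f(a_nz)/f(ia_n)$ the same lemmas give
$$\frac{g'(z)}{ng(z)}+z^{2p}\frac{\psi_0(a_nz)}{|\psi_0(ia_n)|}\to0,\qquad
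n\to\infty,$$
locally uniformly in $H$. So each sequence of values of $n$ has a subsequence
along which $n^{-1}\log|g|$ tends in $H$ to a harmonic function $U$ with
gradient
\begin{equation}\label{q}
q(z)=-z^{2p}\psi(z),\qquad\Ima\psi\geq0,\quad|\psi(i)|=1.
\end{equation}
This remains true if $f$ varies in $U^*_{2p}$ along the sequence, provided
that each $n$ is large enough in terms of the corresponding $f$.

In each sector $\eta\leq\arg z\leq\pi-\eta$, Lemma 1 shows that $zq'/q$ is
bounded, that $q(z)\to\infty$ as $z\to\infty$, and that $q(z)\to0$ as $z\to0$.
Hence Lemma 6 applies with $t=1$ at all large points of such a sector. Passing
to a further subsequence, we may therefore assume that
$n^{-1}\log|g^{(n)}/n^n|$ tends to a subharmonic function $v$ in $H$. Its
Riesz measure is the limit of the counting measures of the zeros of
$f^{(n)}(a_nz)$, divided by $n$.
\medskip

{\em Proof of Theorem 3.} Put $m=2p+1$ and
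$$X=\{z\neq0:(2l-1)\pi/m\leq\arg z\leq2l\pi/m\}.$$
We may assume that $\varepsilon<\pi/m$. Suppose that no constant $C$ has the
required property. Letting $C\to\infty$, we obtain $q$ and $v$ as above such
that, for some $l$, the function $v$ is harmonic in an open sector containing
$X$. Let $q_1$ be its gradient there, and put $F(w)=w-1/q(w)$. By Lemma 6,
$q_1(z)\to\infty$ as $z\to\infty$ in $X$, and
\begin{equation}\label{cont}
q_1(F(w))=q(w)
\end{equation}
near all large points $w\in X$.

The continuous function $m\arg w+\arg\psi(w)-2l\pi$, where
$0\leq\arg\psi\leq\pi$, is negative on one side of $X$ in $H$ and positive on
the other. So for any $0<r<R$ its zero set contains a continuum
$\Gamma\subset X$ which joins $|w|=r$ to $|w|=R$. On $\Gamma$ we have
$wq(w)<0$, and therefore
$$\arg F(w)=\arg w,\qquad|F(w)|=|w|+1/|q(w)|.$$
Thus $F(\Gamma)\subset X$. If $R$ is large, (\ref{cont}) holds on all of
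$\Gamma$ by analytic continuation. Take $w\in\Gamma$ with $|w|=r$, and let
$r\to0$. Then $q(w)\to0$, so that $F(w)\to\infty$ in $X$ and
$q_1(F(w))\to\infty$. This contradicts (\ref{cont}), and proves Theorem 3.
\medskip

{\em Proof of Theorem 4.} Let $p\to\infty$ through a sequence, and for each
$p$ let $U$, $q$ and $v$ be any functions obtained as above. It suffices to
show that
\begin{equation}\label{circle}
y_p:=\frac{v-U}{2p}\to\log^+|z|\quad\mbox{in }H,
\end{equation}
because the Riesz measure of $\log^+|z|$ is $d\theta/(2\pi)$ on the unit
circle. The estimates below are uniform on compact subsets of $H$, with
constants independent of $p$.

Multiplying $g$ by a constant, we may assume that $U=\Rea Q$, where $Q$ is the
primitive of $q$ that vanishes at $0$. This does not change $y_p$. By Lemma 1,
$|\psi(sz)/\psi(z)-1|\leq s^{-C}-1$ for $0<s<1$, and thus
\begin{equation}\label{Q}
Q(z)=-z^{2p+1}\int_0^1s^{2p}\psi(sz)\,ds=\frac{zq(z)}{2p+1}\,(1+O(1/p)).
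\end{equation}
Also $|q-q(z)|\leq|q(z)|/2$ in $D(z,c/p)$. Taking
$d=\min\{c/p,1/|q(z)|\}$ in (\ref{cauchy}), we obtain
$y_p(z)\leq\log^+|z|+o(1)$. For $|z|>1$ and large $p$, Lemma 6 applies in
$D(z,c/p)$, and (\ref{local}) gives $y_p(z)\to\log|z|$. So every limit $y$ of
a subsequence of $(y_p)$ is subharmonic, equals $\log|z|$ for $|z|>1$, and is
non-positive for $|z|<1$. By the maximum principle, it remains to show that
$y(z_0)=0$ at $z_0=3i/4$.

Suppose that $y(z_0)<0$. By Lemma 3, there are $b>0$ and $d\in(0,1/8)$ such
that $v\leq-bp$ in $D(z_0,2d)$ for large $p$ in the subsequence. For such $p$
and large $n$, the Taylor coefficients of $g$ at $z_0$ satisfy, as in
(\ref{gap}),
\begin{equation}\label{gap2}
|c_k|\leq e^{(2-bp)n}d^{n-k},\qquad k\geq n.
\end{equation}
Let $B(s)=\max_{|z-z_0|=s}U(z)$, and put
$$h=\frac{\log p}{4p},\qquad s_0=\frac14,\qquad s_1=s_0+h+\frac1p,\qquad
s_2=s_1+\frac1p.$$
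By (\ref{Q}), $B(s_0)\leq C/p$ and $B(s_2)\leq C/\sqrt p$. By (\ref{q}), the
circle $|z|=1+h$ contains a point with $zq(z)>0$ at distance $O(1/p)$ from
$i(1+h)$. Its distance from $z_0$ is $s_0+h+O(p^{-2})<s_1$. Hence
$B(s_1)\geq c/\sqrt p$.

On the circle $|z-z_0|=s_1$ split the Taylor series of $g$ into the parts
$k<n$, $n\leq k\leq p^{2/3}n$ and $k>p^{2/3}n$. Estimate the first and the
third part by Cauchy's inequality with the radii $s_0$ and $s_2$, and the
second by (\ref{gap2}). Letting $n\to\infty$, we obtain
$$B(s_1)\leq\max\Big\{B(s_0)+\log\frac{s_1}{s_0},\
2-bp+p^{2/3}\log\frac1d,\ B(s_2)-p^{2/3}\log\frac{s_2}{s_1}\Big\}.$$
For large $p$ the last two numbers are negative, and the first is at most
$Cp^{-1}\log p$. This contradicts $B(s_1)\geq c/\sqrt p$. So (\ref{circle})
holds, and Theorem 4 is proved.
\medskip

\noindent{\bf Remark.} The proof of Theorem 3 involves only $f$ and one
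derivative $f^{(n)}$, because (\ref{q}) supplies a continuum $\Gamma$ on which
$wq(w)<0$ at every scale. This is why it applies to all large $n$. For a
general function, Lemma 9 needs only one point with $wq(w)<0$, but it has to
follow this point through a whole range of derivatives.

\end{document}
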